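\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb R}
\def\D{\mathbb D}
\def\U{\mathbf U}
\def\P{\mathbf P}
\def\g{\mathfrak g}
\def\z{\mathfrak z}
\def\Y{\mathcal Y}
\def\p{\partial}
\def\ua{\underline\alpha}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Inverse problem for the linearized Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic Yang--Mills field of high Sobolev regularity is determined, up to gauge and in a whole causal diamond of $\R^{1+3}$, by its values and its linear response in an arbitrarily thin tube around the axis of the diamond. The genericity condition is explicit and can be checked inside the tube. If the quadratic response is recorded as well, then every smooth field is determined. Both results hold for all compact connected gauge groups, with no smallness assumption. The proofs recover the first variation of parallel transport along light rays that leave the tube, and then turn the Gauss constraint on light cones into a Volterra inequality.
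\end{abstract}
\maketitle

\section{Introduction}

This paper is about recovering a Yang--Mills field in Minkowski space from the way it scatters weak waves. An observer confined to a thin tube drives small currents and records the response. The task is to find the field in the whole causal diamond of the tube. Chen, Lassas, Oksanen and Paternain \cite{CLOP} showed that this can be done with the full non-linear response. Their proof reads the field from the third order term of the response, and they noted that the inverse problem for the linearized equations is open. We solve the linearized problem for generic fields in Sobolev classes of high order, and we show that the terms of order at most two determine every smooth field.

Let $G$ be a compact, connected matrix Lie group. We equip its Lie algebra $\g$ with an invariant inner product $\pair{\cdot,\cdot}$, and recall the orthogonal splitting $\g=\z\oplus[\g,\g]$, where $\z$ is the centre. Points of $\R^{1+3}$ are written $z=(t,x)$, and indices are raised with the metric of signature $(-+++)$. A connection is a $\g$-valued 1-form $A$. Its covariant derivatives are $D_\mu=\p_\mu+[A_\mu,\cdot]$, the corresponding exterior derivative is $d_A$, and its curvature $F=F_A$ has components $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu+[A_\mu,A_\nu]$. We call $A$ a Yang--Mills field if
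\begin{equation}\label{YM}
(d_A^*F_A)_\nu=-D^\mu F_{\mu\nu}=0.
\end{equation}

The geometric setting is that of \cite{CLOP}. We fix $0<\epsilon_0<1$ and put
\[
\D=\{|t|+|x|\le1\},\qquad \mho=\{|t|+|x|<1,\ |x|<\epsilon_0\}.
\]
The future and past parts of $\p\D$ are $\p^\pm\D=\{(t,x)\in\D:|x|=1\mp t\}$. For an integer $m\ge10$, let $\Y^m$ be the set of Yang--Mills fields on $\D$ with $A,F_A\in H^m(\D)$. It is a complete metric space with the distance
\[
\|A-B\|_{H^m(\D)}+\|F_A-F_B\|_{H^m(\D)}.
\]
The closure of the set of smooth Yang--Mills fields in $\Y^m$ is denoted by $\Y^m_0$.

\subsection{Linear and quadratic response}

Let $A$ be a Yang--Mills field. Up to a cubic term in $Y$ that contains no derivatives, $d^*_{A+Y}F_{A+Y}$ equals $P_AY+N_A(Y,Y)$, where
\begin{align}
(P_AY)_\nu&=-D^\mu(D_\mu Y_\nu-D_\nu Y_\mu)-[Y^\mu,F_{\mu\nu}],\label{defP}\\
N_A(Y,Y)_\nu&=-D^\mu[Y_\mu,Y_\nu]-[Y^\mu,D_\mu Y_\nu-D_\nu Y_\mu].\label{defN}
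\end{align}
We regard $N_A$ as a symmetric bilinear map. The linearized Yang--Mills operator $P_A$ is formally symmetric, and gauge invariance gives
\begin{equation}\label{ward}
P_Ad_A=0,\qquad D^\mu(P_AY)_\mu=0.
\end{equation}

A 1-form is called \emph{spatial} if its $dt$ component vanishes. Given a 1-form $f$ that vanishes near $\p^-\D$, there is a unique spatial 1-form $Y=S_A^+f$ that vanishes near $\p^-\D$ and solves
\[
(P_AY)_j=f_j,\qquad j=1,2,3,
\]
see Lemma \ref{lem_linear} in Appendix \ref{app_direct}. The charge density $(P_AY)_0$ is then fixed by the conservation law in \eqref{ward}. If $f$ is supported in $\mho$, the charge density also vanishes for $|x|\ge\epsilon_0$. The \emph{linear response} and the \emph{quadratic response} of $A$ are the maps
\[
L_Af=(S_A^+f)|_\mho,\qquad
Q_A(f,f')=-\big(S_A^+N_A(S_A^+f,S_A^+f')\big)\big|_\mho,
\]
defined for spatial $f,f'\in C_0^\infty(\mho)$. They are the first two Taylor coefficients of the non-linear source-to-solution map in temporal gauge: a current with spatial part $\varepsilon f$ produces in $\mho$ the field
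\[
A+\varepsilon L_Af+\varepsilon^2Q_A(f,f)+O(\varepsilon^3).
\]

\subsection{Main results}

The term of order zero, $A|_\mho$, is what the observer sees with the sources switched off. As in \cite{CLOP} it is part of the data, so we compare fields that agree in $\mho$. We write $A\sim B$ if
\[
B=\U\cdot A:=\U^{-1}d\U+\U^{-1}A\U
\]
for some $\U\in C^1(\D;G)$ with $\U=\id$ in $\mho$. Since $d\U=\U B-A\U$, such a gauge is one derivative smoother than $A$ and $B$.

\begin{theorem}\label{th_linear}
Let $m\ge100$. There is a set $\mathcal G^m\subset\Y^m$, containing a dense $G_\delta$ subset of $\Y_0^m$, with the following property. If $A\in\mathcal G^m$ and $B\in\Y^m$ agree in $\mho$, then $L_A=L_B$ if and only if $A\sim B$.
\end{theorem}

Nothing is required of $B$ beyond its regularity. The set $\mathcal G^m$ is given in Definition~\ref{def_noisy}, and whether $A\in\Y^m$ belongs to it depends only on $A|_\mho$. Informally, the condition is that faint high frequency radiation of every colour crosses the tube in a dense set of directions. We have not tried to lower the bound on $m$.

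Smooth fields do not belong to $\mathcal G^m$, and we do not decide whether the linear response determines all of them. One more order is always enough.

\begin{theorem}\label{th_quadratic}
Let $A$ and $B$ be smooth Yang--Mills fields on $\D$ that agree in $\mho$. Then $(L_A,Q_A)=(L_B,Q_B)$ if and only if $A\sim B$.
\end{theorem}

\subsection{Outline of the proofs}

A light ray that leaves $\mho$ never comes back, and no linear combination of two independent lightlike covectors gives a new lightlike direction. Thus, for a smooth field, neither $L_A$ nor $Q_A$ contains a singularity returning from the unknown region. The information has to be taken from the smooth part of the response.

Let $V$ be an advanced solution of the linearized equations with a source in $\mho$. The central object of the paper is the infinitesimal rotation $\theta$ by which $V$ changes the parallel transport along a light ray from $\mho$ to $\p^+\D$. We obtain it in two ways. First, two waves with opposite high frequencies, sent along the same ray, generate a non-oscillating colour current on that ray. By reciprocity, the field of this current in $\mho$ gives $\theta$. Second, a background in $\mathcal G^m$ already carries high frequency waves along such rays. These leave an imprint on $V$ inside $\mho$, and $\theta$ is the coefficient of the imprint. In this case the linear response suffices.

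Knowing $\theta$ allows the observer to put $V$ in the gauge where its component along outgoing radial rays vanishes. In this gauge the linearized Gauss constraint can be integrated exactly, and it yields the integral, along each outgoing ray, of a commutator of $V$ with a component $\alpha$ of the curvature. We choose $V$ to be a delta wave on an incoming light cone. The integral then consists of the value of $\alpha$ where the ray meets the cone and a contribution of the tail of $V$. The tail depends on the unknown field, and the main work is to estimate this dependence without losing angular derivatives. We do this with an energy estimate in $H^{-1}(S^2)$, together with an elliptic gain that comes from the constraint on incoming cones. Gr\"onwall's inequality then finishes the proof.

\subsection{Discussion and comparison with previous literature}

The use of wave interactions in inverse problems goes back to Kurylev, Lassas and Uhlmann \cite{KLU}, who worked with four waves. Three waves were used for connections in \cite{CLOP1} and for the Yang--Mills equations in \cite{CLOP}, the work closest to ours. The method has since been developed for the Yang--Mills--Higgs system \cite{CLOP2}, the Standard Model \cite{CLOP3}, and semilinear equations on curved space-times \cite{CLZ,OZ}. Fewer waves are known to suffice in other situations: at an interface \cite{dHUW}, for systems with two wave speeds \cite{UZ}, or when the wave is observed after crossing the unknown region \cite{NS}. To our knowledge, all earlier results on non-abelian Yang--Mills fields in the present geometry use interactions of at least three waves.

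For linear equations, the boundary control method applies when the coefficients are independent of time or analytic in time \cite{Eskin,KOP}. It relies on Tataru's unique continuation theorem \cite{Tataru}, which fails for general smooth coefficients \cite{Alinhac}. Time-dependent potentials and connections have been recovered from the full Dirichlet-to-Neumann map under curvature bounds \cite{AFO,GO}. There the measurements surround the unknown region. For data in a thin tube, the linear problem was singled out as open in \cite{FO} for potentials and in \cite{CLOP} for the Yang--Mills equations. Our proofs use unique continuation only for the abelian part of the field, where Holmgren's theorem applies as it does in \cite{CLOP}.

Several ingredients have a history elsewhere. Relating coefficients to the traces of progressing waves on characteristic cones, and closing the argument with $L^2$ estimates, is a standard strategy for formally determined problems; see Rakesh and Salo \cite{RS} and, for time-dependent coefficients, Krishnan, Rakesh and Senapati \cite{KRS}. We use the null decomposition of Christodoulou and Klainerman \cite{CK}. Integration of the Gauss constraint along a null hypersurface also underlies the colour memory effect \cite{PRS}. The current generated by two opposite frequencies is that of a beam of massless coloured particles in the sense of Wong \cite{Wong}, and it is analogous to the backreaction of high frequency gravitational waves \cite{CB}. Lemma \ref{lem_imprint} is an elementary instance of ideas of Bony \cite{Bony} and Dencker \cite{Dencker} on the propagation of weak singularities and their polarization.

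\subsection{Outline of the paper}

Section \ref{sec_pt} defines $\theta$ and reduces the theorems to four propositions. Sections \ref{sec_null} and \ref{sec_waves} introduce the null gauge and the incoming waves, and Section~\ref{sec_proof} shows that $L_A$ and $\theta$ determine the field. We obtain $\theta$ from the quadratic response in Section \ref{sec_two} and from the linear response in Section \ref{sec_noise}. Genericity is proved in Section \ref{sec_generic}. Two appendices contain coordinate computations and the direct problem.

\section{Variation of parallel transport}\label{sec_pt}

For $\omega\in S^2$ we write
\[
\ell=(1,\omega),\qquad \varphi(t,x)=t-x\cdot\omega,\qquad D_\ell=\ell^\mu D_\mu,
\]
so that $\p^\mu\varphi=-\ell^\mu$. Let $\P^A_{z\gets z'}$ be the parallel transport, in the adjoint representation, along the segment from $z'$ to $z$. For a 1-form $V$ vanishing near $\p^+\D$ define
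\[
\theta_A^\omega[V](z)=-\int_{\{\tau\ge0\,:\,z+\tau\ell\in\D\}}\P^A_{z\gets z+\tau\ell}\,V(\ell)|_{z+\tau\ell}\,d\tau .
\]
This is the solution of $D_\ell\theta=V(\ell)$ that vanishes near $\p^+\D$.

Let $S_A^-$ be defined like $S_A^+$, with $\p^+\D$ in place of $\p^-\D$. The symmetry of $P_A$ gives
\begin{equation}\label{recip}
\int_\D\pair{S_A^+f',f}=\int_\D\pair{f',S_A^-f}
\end{equation}
whenever $f\in C_0^\infty(\mho)$ is spatial and $f'$ is smooth and vanishes near $\p^-\D$. Here 1-forms are paired using the Minkowski metric. In particular, $L_A=L_B$ implies
\begin{equation}\label{advanced}
S_A^-f=S_B^-f\quad\text{in $\mho$, for all spatial $f\in C_0^\infty(\mho)$.}
\end{equation}

Put $r_0=\epsilon_0/2$ and
\[
\mho_0=\mho\cap\{|x|<r_0\},\qquad \mho_\omega=\mho\cap\{x\cdot\omega>r_0\}.
\]
Given two fields $A$ and $B$, we set
\[
\vartheta_f^\omega=\theta_B^\omega[S_B^-f]-\theta_A^\omega[S_A^-f].
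\]
This function is continuous in $(z,\omega)$. It takes values in $[\g,\g]$, because the $\z$-components of the equations for $S_A^-f$ and $\theta_A^\omega$ do not involve $A$. Both theorems go through the condition
\begin{equation}\label{T}
\vartheta_f^\omega=0\quad\text{in $\mho_\omega$, for all $\omega\in S^2$ and all spatial $f\in C_0^\infty(\mho_0)$.}
\end{equation}
From now on $m\ge100$, except in the appendices.

\begin{proposition}\label{prop_key}
Suppose that $A,B\in\Y^m$ agree in $\mho$, that $L_A=L_B$, and that \eqref{T} holds. Then $A\sim B$.
\end{proposition}

\begin{proposition}\label{prop_two}
If two smooth Yang--Mills fields $A$ and $B$ agree in $\mho$ and $Q_A=Q_B$, then \eqref{T} holds.
\end{proposition}

To define $\mathcal G^m$ we need the ray transform of a continuous function $\kappa:\mho\to\g$ with compact support,
\[
X_A^\omega\kappa(x)=\int\P^A_{(0,x)\gets(0,x)+\tau\ell}\,\kappa((0,x)+\tau\ell)\,d\tau,\qquad |x|\le1.
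\]
As $\mho$ is convex, whether $X_A^\omega\kappa$ vanishes depends only on $\kappa$, $\omega$ and $A|_\mho$.

\begin{definition}\label{def_noisy}
A field $A\in\Y^m$ is \emph{noisy in the direction} $\omega$ if
\begin{equation}\label{noisy}
\sup_{\lambda>0}\ \lambda\,\Big|\int e^{-i\lambda\varphi}\pair{\kappa,D_0^mF_A}\,dz\Big|=\infty
\end{equation}
for every compactly supported Lipschitz function $\kappa:\mho\to\g$ with $X_A^\omega\kappa\ne0$. The integral is taken componentwise, and $|\cdot|$ is the Euclidean norm. The set $\mathcal G^m$ consists of the fields that are noisy in a dense set of directions.
\end{definition}

The supremum in \eqref{noisy} would be finite if $F_A$ were in $H^{m+1}$. So the definition expresses that $F_A$ does not have an extra derivative along any ray or in any colour.

\begin{proposition}\label{prop_noise}
If $A\in\mathcal G^m$ and $B\in\Y^m$ agree in $\mho$ and $L_A=L_B$, then \eqref{T} holds.
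\end{proposition}

\begin{proposition}\label{prop_generic}
The set $\mathcal G^m$ contains a dense $G_\delta$ subset of $\Y_0^m$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th_linear} and \ref{th_quadratic}]
Replacing $A$ by $\U\cdot A$ conjugates $P_A$, $N_A$, $S_A^\pm$ and $\theta_A^\omega$ by $\Ad_{\U^{-1}}$. Hence $A\sim B$ implies that the responses agree. The converse follows from Propositions \ref{prop_key} and \ref{prop_noise} for Theorem \ref{th_linear}, and from Propositions \ref{prop_key} and \ref{prop_two} for Theorem \ref{th_quadratic}. The size of $\mathcal G^m$ is given by Proposition \ref{prop_generic}.
\end{proof}

\section{The null gauge}\label{sec_null}

In Sections \ref{sec_null}--\ref{sec_proof} the fields $A$ and $B$ are as in Proposition \ref{prop_key}. We write $x=r\omega$ with $r=|x|$, and
\[
u=\frac{t-r}2,\qquad v=\frac{t+r}2,\qquad \D=\{-\tfrac12\le u\le v\le\tfrac12\}.
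\]
A 1-form decomposes as $V=V_u\,du+V_v\,dv+V_\perp$, where $V_\perp$ is a 1-form on the unit sphere depending on $(u,v)$. We say that $V$ is in the \emph{null gauge} if $V_v=0$.

Let $\chi(r)$ be a smooth function that vanishes near $0$ and equals $1$ for $r\ge r_0/2$. Solve $\p_v\U_A=-\chi A_v\U_A$ with $\U_A=\id$ near the axis, and define $\U_B$ in the same way. These gauges are of class $C^{m-3}$ and agree in $\mho$. We replace $A$ and $B$ by $\U_A\cdot A$ and $\U_B\cdot B$. The identities \eqref{advanced} and \eqref{T} are preserved, since by Lemma \ref{lem_linear} they extend to sources of finite smoothness. We may therefore assume that
\begin{equation}\label{gauge}
A,B\in C^{96}(\D),\qquad A_v=B_v=0\quad\text{for }r\ge r_0/2,
\end{equation}
and Proposition \ref{prop_key} becomes the claim that $A=B$.

\subsection{The equations}

All operations on the sphere refer to the unit round metric. Let $\nabla$ be its Levi-Civita connection twisted by $A_\perp$. In an oriented orthonormal frame we write, for $\g$-valued 1-forms $y$ and $y'$,
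\begin{gather*}
\dv y=\nabla_1y_1+\nabla_2y_2,\qquad \curl y=\nabla_1y_2-\nabla_2y_1,\\
{*y}=(-y_2,y_1),\qquad [y\cdot y']=[y_1,y'_1]+[y_2,y'_2].
\end{gather*}
A subscript $A$ or $B$ indicates the connection when needed. The null components of the curvature are
\[
\alpha_k=F_{vk},\qquad \ua_k=F_{uk},\qquad \rho=\tfrac12r^2F_{vu},\qquad \sigma=F_{12},
\]
where $k=1,2$ refers to the frame. In the null gauge,
\begin{equation}\label{curv}
\alpha=\p_vA_\perp,\qquad \ua=\p_uA_\perp-\nabla A_u,\qquad \p_vA_u=2r^{-2}\rho .
\end{equation}
By Appendix \ref{app_comp}, the Yang--Mills equations contain the two constraints
\begin{equation}\label{constraints}
\p_v\rho=\dv\alpha,\qquad D_u\rho+\dv\ua=0.
\end{equation}

Let $V=y+q\,du$ be a 1-form in the null gauge, with $y=V_\perp$, and define $I$ by
\begin{equation}\label{eq_q}
\p_vq=2r^{-2}(\dv y+2I).
\end{equation}
Again by Appendix \ref{app_comp}, the equations $(P_AV)_v=0$ and $(P_AV)_\perp=0$ read
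\begin{align}
\p_vI&=-[\alpha\cdot y],\label{eq_I}\\
\p_vD_uy&=r^{-2}(K_Ay+2\nabla I)-[q,\alpha],\label{eq_y}
\end{align}
where
\[
K_Ay=\nabla\dv y+{*\nabla}\curl y+[\rho,y]-[\sigma,*y].
\]
For $A=0$ this is the Hodge Laplacian $\Delta$ on 1-forms on $S^2$, with the sign that makes it negative definite. In general $K_A-\Delta$ is a first order operator on the sphere.

\subsection{The data}

For $V$ vanishing near $\p^+\D$, let $\theta_A[V]$ be the solution of $D_v\theta=V_v$ in $\{r>0\}$ that vanishes near $\p^+\D$. As $\p_v=\p_t+\p_r$, its value at $(t,r\omega)$ is $\theta_A^\omega[V](t,r\omega)$. The form
\[
\mathcal N_AV=V-d_A\theta_A[V]
\]
is in the null gauge.

\begin{lemma}\label{lem_data}
Let $V_A,V_B\in H^{-1}$ vanish near $\p^+\D$. Suppose that $P_AV_A$ and $P_BV_B$ have the same spatial part $f\in H^{-2}$, and that $f$ has compact support in $\mho_0$. Then $P_A\mathcal N_AV_A=P_B\mathcal N_BV_B=0$ for $r>r_0$, and
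\[
\mathcal N_AV_A=\mathcal N_BV_B\quad\text{in }\mho\cap\{r>r_0\}.
\]
\end{lemma}

\begin{proof}
If $\phi$ vanishes near $\p^+\D$, then $\theta_A[d_A\phi]=\phi$. Adding $d_A\phi$ to $V_A$ thus changes neither $\mathcal N_AV_A$ nor $P_AV_A$. Choosing $\phi$ with $D_0\phi=-(V_A)_0$ and using the uniqueness in Lemma~\ref{lem_linear}, we may assume that $V_A=S_A^-f$, and likewise that $V_B=S_B^-f$. The first claim then follows from Lemma \ref{lem_linear} and \eqref{ward}.

For smooth $f$ the second claim follows from \eqref{advanced} and \eqref{T}, since a point $(t,r\omega)\in\mho$ with $r>r_0$ lies in $\mho_\omega$. The general case follows by mollifying $f$. Indeed, $S_A^-$ and $S_B^-$ are continuous on $H^{-2}$, and integration along the rays is continuous from $H^{-2}$ to $H^{-2}_{\mathrm{loc}}$ on forms that vanish in a fixed neighbourhood of $\p^+\D$.
\end{proof}

\section{Incoming spherical waves}\label{sec_waves}

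Fix $s_1\in(\epsilon_0-\frac12,\frac12)$. For $\epsilon_0-\frac12\le s\le s_1$ consider the triangle
\[
T_s=\{(u,v):u\ge-\tfrac12,\ u+r_0\le v\le s\}.
\]
We denote by $\omega^1,\omega^2,\omega^3$ the Cartesian coordinate functions on $S^2$.

\begin{lemma}\label{lem_waves}
Let $c\in\g$ and $j\in\{1,2,3\}$. For each $s$ as above there are $V_A$ and $V_B$, satisfying the hypotheses of Lemma \ref{lem_data}, such that for $X=A,B$ and $r>r_0$ the form $\mathcal N_XV_X$ is supported in $\{v\le s\}$ and
\begin{equation}\label{form}
(\mathcal N_XV_X)_\perp=a_X(u,\omega)\,\delta(v-s)+b_X(u,v,\omega)\,1_{\{v<s\}}.
\end{equation}
Here $a_X=c\,d\omega^j$ at $u=s-r_0$, and $a_X,b_X$ are bounded in $C^3(T_s\times S^2)$, uniformly in $s$.
\end{lemma}

\begin{proof}
We give the construction for $A$. Let $h_0=\delta(v-s)$, and let $h_n$, $n\ge-1$, be the distributions that vanish for $v>s$ and satisfy $\p_vh_n=-h_{n-1}$. Thus $h_n=(s-v)_+^{n-1}/(n-1)!$ for $n\ge1$. In the region $r\ge r_0/2$ put
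\[
y=\sum_{n=0}^{12}y_n(u,\omega)h_n(v),\qquad W=y+q\,du,
\]
where $I$ and $q$ solve \eqref{eq_I} and \eqref{eq_q} and vanish for $v>s$. Then $(P_AW)_v=0$.

Expand the coefficients of the equations in Taylor polynomials at $v=s$. The coefficient of $h_{n-1}$ in $(P_AW)_\perp$ is $-D_uy_n$, with $D_u$ taken on $v=s$, plus an expression in $y_0,\dots,y_{n-1}$. We make these coefficients vanish for $n=0,\dots,12$ by solving ordinary differential equations in $u\in[-\frac12,s-\frac{r_0}2]$. The initial values at $u=s-r_0$ are $y_0=c\,d\omega^j$ and $y_n=0$ for $n\ge1$. Each step costs at most three derivatives, which \eqref{gauge} allows. Then $(P_AW)_\perp$ is $h_{12}$ times a $C^{10}$ form, and so it is of class $C^{10}$. The conservation law \eqref{conservation} gives
\[
\p_v\big(r^2(P_AW)_u\big)=2\dv(P_AW)_\perp .
\]
Hence $P_AW$ is of class $C^9$.

Let $\zeta(r)$ be a cutoff that vanishes near $\{r\le r_0/2\}$ and equals $1$ near $\{r\ge r_0\}$. Let $\zeta_1(s-v)$ be a cutoff that equals $1$ for $s-v\le r_0/8$ and vanishes for $s-v\ge r_0/4$. Denote by $f$ and $f'$ the spatial parts of
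\[
\zeta_1[P_A,\zeta]W\qquad\text{and}\qquad\zeta P_AW+(1-\zeta_1)[P_A,\zeta]W,
\]
and set $V_A=\zeta W-S_A^-f'$. The spatial part of $P_AV_A$ is $f\in H^{-2}$. On its support we have $r<r_0$, $v\le s$ and $s-u\le5r_0/4<\epsilon_0$. So $f$ has compact support in $\mho_0$, and its construction uses only $A|_\mho$. In particular, the construction for $B$ gives the same $f$.

Finally, $f'$ is bounded in $C^9$, uniformly in $s$, and is supported in $\{v\le s\}$. By Lemma \ref{lem_linear}, $S_A^-f'$ is supported in the same set and is bounded in $H^9\subset C^6$. For $r>r_0$ we have $\mathcal N_AV_A=W-\mathcal N_AS_A^-f'$, and this gives \eqref{form}.
\end{proof}

We now insert \eqref{form} in \eqref{eq_q}--\eqref{eq_y}, writing the formulas for $A$ and dropping the subscript on $a$ and $b$. Neither $I$ nor $q$ contains a delta function. The coefficients of $\delta'(v-s)$ and $\delta(v-s)$ in \eqref{eq_y} give
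\begin{equation}\label{jump}
D_ua=0,\qquad D_ub=-r^{-2}K_Aa\qquad\text{on }v=s.
\end{equation}
For $v<s$ the equations \eqref{eq_q}--\eqref{eq_y} hold with $y=b$, and
\begin{equation}\label{memory}
I(u,v)=[\alpha\cdot a]|_{(u,s)}+\int_v^s[\alpha\cdot b]|_{(u,v')}\,dv'.
\end{equation}
The functions $I$ and $q$, extended by continuity from $v<s$, are bounded in $C^2(T_s\times S^2)$, uniformly in $s$.

\section{Proof of Proposition \ref{prop_key}}\label{sec_proof}

A hat denotes the value of a quantity for $B$ minus its value for $A$. For example, $\hat A=B-A$ and $\hat b=b_B-b_A$. We write $\|\cdot\|_k$ for the norm of $H^k(S^2)$ at a given $(u,v)$. On 1-forms we take $\|p\|_{-1}^2=(p,(-\Delta)^{-1}p)_{L^2}$. Multiplication by a $C^1$ function is bounded on $H^k(S^2)$ for $|k|\le1$, and we use this freely. Define
\[
\mu(v)=\max_{-1/2\le u\le v-r_0}\|\hat\alpha(u,v)\|_0,\qquad
M(s)^2=\int_{r_0-1/2}^s\mu(v)^2\,dv.
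\]
The function $\mu$ is continuous, and it vanishes for $v\le\epsilon_0-\frac12$. Our goal is the Volterra inequality
\begin{equation}\label{volterra}
\mu(s)\le CM(s),\qquad \epsilon_0-\tfrac12\le s\le s_1.
\end{equation}
Constants may depend on $A$, $B$, $\epsilon_0$ and $s_1$, but not on $s$.

Fix $s$, write $M=M(s)$, and take the waves of Lemma \ref{lem_waves} with $|c|=1$. The data enter the proof through Lemma \ref{lem_data}, which together with \eqref{eq_q} gives
\begin{equation}\label{shell}
\hat b=0,\quad \hat q=0,\quad \hat I=0\qquad\text{in }T_s\cap\{r<\epsilon_0\}.
\end{equation}

\subsection{The outgoing constraint}

By \eqref{curv} and \eqref{constraints},
\[
\p_v\hat A_\perp=\hat\alpha,\qquad
\p_v\hat\rho=\dv_B\hat\alpha+[\hat A_\perp\cdot\alpha_A],\qquad
\p_v\hat A_u=2r^{-2}\hat\rho .
\]
We integrate these equations from $v=u+r_0$, where all the differences vanish. Moreover, $\hat\sigma$ is a first order operator on the sphere applied to $\hat A_\perp$. Therefore
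\begin{equation}\label{coeff}
\|\hat A_\perp\|_0+\|\hat\rho\|_{-1}+\|\hat\sigma\|_{-1}+\|\hat A_u\|_{-1}+\|\p_v\hat A_u\|_{-1}\le CM\quad\text{in }T_s.
\end{equation}
It follows that, for any 1-form $y$ on the sphere,
\begin{equation}\label{Kdiff}
\|(K_B-K_A)y\|_{-1}\le CM\|y\|_{C^2}.
\end{equation}

\subsection{The incoming constraint}

The transport equation in \eqref{jump}, combined with \eqref{coeff}, bounds $\hat a$ only in $H^{-1}(S^2)$. The next lemma gains two derivatives.

\begin{lemma}\label{lem_gain}
We have $\|\hat a\|_1\le CM$ for $-\frac12\le u\le s-r_0$.
\end{lemma}

\begin{proof}
We work on the cone $v=s$. Let $\xi$ solve $\p_u\xi=\hat A_u$ with $\xi=0$ at $u=s-r_0$. Then $\|\xi\|_{-1}\le CM$ by \eqref{coeff}. Write $\Delta_A=\dv_A\nabla_A$ for the covariant Laplacian on functions. By \eqref{curv}, the second constraint in \eqref{constraints} is
\[
\p_u\rho+[A_u,\rho]+\dv_A\p_uA_\perp-\Delta_AA_u=0.
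\]
Subtracting it from the same equation for $B$, we obtain
\begin{multline*}
\Delta_B\p_u\xi-\p_u\hat\rho-\dv_B\p_u\hat A_\perp\\
=[\hat A_u,\rho_B]+[A_u,\hat\rho]+[\hat A_\perp\cdot\p_uA_\perp]-(\Delta_B-\Delta_A)A_u.
\end{multline*}
By \eqref{coeff} the right-hand side is $O(M)$ in $H^{-1}$. The commutators of $\p_u$ with $\Delta_B$ and $\dv_B$ are operators on the sphere of order one and zero, respectively. Hence
\[
\big\|\p_u\big(\Delta_B\xi-\hat\rho-\dv_B\hat A_\perp\big)\big\|_{-1}\le C(M+\|\xi\|_0).
\]
We integrate from $u=s-r_0$ and use \eqref{coeff} once more. With the elliptic estimate $\|\xi\|_1\le C(\|\Delta_B\xi\|_{-1}+\|\xi\|_{-1})$ this gives
\[
\|\xi(u)\|_1\le CM+C\int_u^{s-r_0}\|\xi(u')\|_0\,du'.
\]
Thus $\|\xi\|_1\le CM$ by Gr\"onwall's inequality.

By \eqref{jump}, $\p_u\hat a+[B_u,\hat a]=-[\p_u\xi,a_A]$. The form $w=\hat a+[\xi,a_A]$ therefore solves
\[
\p_uw+[B_u,w]=[\xi,\p_ua_A]+[B_u,[\xi,a_A]],
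\]
and it vanishes at $u=s-r_0$. The right-hand side is $O(M)$ in $H^1$, so the same is true of $w$ and of $\hat a$.
\end{proof}

\subsection{Energy estimate for the tail}

Let
\[
E(u)=\int_{u+r_0}^s\|\hat b(u,v)\|_0^2\,dv.
\]

\begin{lemma}\label{lem_energy}
We have $E(u)\le CM^2$ for $-\frac12\le u\le s-r_0$.
\end{lemma}

\begin{proof}
For $v<s$, equations \eqref{eq_I} and \eqref{eq_q} give
\[
\p_v\hat I=-[\hat\alpha\cdot b_A]-[\alpha_B\cdot\hat b],\qquad
\p_v\hat q=2r^{-2}\big(\dv_B\hat b+[\hat A_\perp\cdot b_A]+2\hat I\big).
\]
Integrating from $v=u+r_0$ and using \eqref{shell}, we find
\begin{equation}\label{Iq}
\|\hat I(u,v)\|_0+\|\hat q(u,v)\|_{-1}\le C\big(M+E(u)^{1/2}\big).
\end{equation}

Set $p=\p_u\hat b+[B_u,\hat b]$. The difference of the two values of $D_ub$ is $p+[\hat A_u,b_A]$. So \eqref{eq_y} gives $\p_vp=r^{-2}\Delta\hat b+R$, where
\begin{multline*}
R=r^{-2}\Big((K_B-\Delta)\hat b+(K_B-K_A)b_A+2\nabla_B\hat I+2[\hat A_\perp,I_A]\Big)\\
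-[\hat q,\alpha_B]-[q_A,\hat\alpha]-\p_v[\hat A_u,b_A].
\end{multline*}
By \eqref{coeff}, \eqref{Kdiff} and \eqref{Iq},
\[
\|R\|_{-1}\le C\big(\|\hat b\|_0+E(u)^{1/2}+M+\mu(v)\big),
\]
and therefore
\begin{equation}\label{Rest}
\int_{u+r_0}^s\|R(u,v)\|_{-1}^2\,dv\le C(E(u)+M^2).
\end{equation}
On $v=s$ the second equation in \eqref{jump} gives
\[
p=-r^{-2}\big(K_B\hat a+(K_B-K_A)a_A\big)-[\hat A_u,b_A].
\]
Lemma \ref{lem_gain}, together with \eqref{coeff} and \eqref{Kdiff}, now shows that
\begin{equation}\label{pest}
\|p(u,s)\|_{-1}\le CM.
\end{equation}

Since $[B_u,\cdot]$ is skew-symmetric, $2(\hat b,p)_{L^2}=\p_u\|\hat b\|_0^2$. Consequently
\[
\p_v\|p\|_{-1}^2+r^{-2}\p_u\|\hat b\|_0^2=2(R,p)_{-1}\ge-\|R\|_{-1}^2-\|p\|_{-1}^2.
\]
As $\p_ur^{-2}>0$, it follows that
\[
\p_v\big(e^v\|p\|_{-1}^2\big)+\p_u\big(e^vr^{-2}\|\hat b\|_0^2\big)\ge-e^v\|R\|_{-1}^2.
\]
Integrate over $\{(u',v)\in T_s:u'\ge u\}$. By \eqref{shell}, the side $r=r_0$ contributes nothing. Using \eqref{Rest} and \eqref{pest} we get
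\[
E(u)\le CM^2+C\int_u^{s-r_0}E(u')\,du',
\]
and Gr\"onwall's inequality proves the lemma.
\end{proof}

\subsection{The Volterra inequality}

Evaluate \eqref{memory} at $v=u+r_0$, where $\hat I=0$. This gives
\[
[\hat\alpha\cdot a_A]|_{(u,s)}=-[\alpha_B\cdot\hat a]|_{(u,s)}-\int_{u+r_0}^s\big([\hat\alpha\cdot b_A]+[\alpha_B\cdot\hat b]\big)\,dv .
\]
By Lemmas \ref{lem_gain} and \ref{lem_energy}, the right-hand side is $O(M)$ in $L^2(S^2)$, uniformly in $u$.

By \eqref{jump}, $a_A=(\P c)\,d\omega^j$, where $\P=\P(u,\omega)$ is the parallel transport of $A$ along the cone $v=s$. It is an isometry of $\g$ that does not depend on $c$ or $j$. Let $c$ run over an orthonormal basis of $\g$, and $j$ over $1,2,3$. The tensor $\sum_jd\omega^j\otimes d\omega^j$ is the round metric, and the adjoint representation of $\g$ is injective on $[\g,\g]$. Hence, pointwise,
\[
|\pi\hat\alpha|^2\le C\sum_{c,j}\big|[\hat\alpha\cdot a_A]\big|^2,
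\]
where $\pi$ is the orthogonal projection onto $[\g,\g]$.

It remains to treat the centre, which we do as in \cite{CLOP}. The $\z$-component of $F_B-F_A$ solves Maxwell's equations, so its Cartesian components solve the wave equation with constant coefficients. They vanish in $\mho$, and hence in $\D$ by the Holmgren--John theorem \cite[Section 8.6]{Hormander}. Thus $\pi\hat\alpha=\hat\alpha$, and \eqref{volterra} is proved.

Now \eqref{volterra} says that $(M^2)'\le C^2M^2$, and $M(\epsilon_0-\frac12)=0$. So $M(s_1)=0$, and \eqref{coeff} gives $\hat A_\perp=0$ and $\hat A_u=0$ in $T_{s_1}$. Letting $s_1\to\frac12$, we conclude that $A=B$ in $\D$. This proves Proposition \ref{prop_key}. \qed

\section{Interaction of two waves}\label{sec_two}

We return to Cartesian coordinates, with a fixed $\omega\in S^2$ and with $\ell$ and $\varphi$ as in Section \ref{sec_pt}. Let $\mathbf e$ be a constant spatial 1-form of unit length with $\mathbf e(\ell)=0$. Linear and bilinear maps, including $\pair{\cdot,\cdot}$, are extended complex linearly in each argument.

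\begin{lemma}\label{lem_wkb}
Let $A$ be a smooth Yang--Mills field on $\D$, extended to a smooth connection on $\R^{1+3}$. Let $t_0\in\R$, and let $c\in C^\infty(\R^{1+3};\g)$ satisfy $D_\ell c=0$. There are smooth spatial 1-forms $y_0=c\,\mathbf e$, $y_1,y_2,y_3$, supported in $\supp c$, such that for every $k$
\[
Y^\lambda=e^{i\lambda\varphi}\sum_{n=0}^3\lambda^{-n}y_n\quad\text{satisfies}\quad
\|P_AY^\lambda\|_{C^k(\D)}=O(|\lambda|^{k-2}),\quad\lambda\to\pm\infty.
\]
The value $y_n(z)$ depends only on $c|_{t=t_0}$ and on $A$ near the segment, parallel to $\ell$, that joins $z$ to $\{t=t_0\}$.
\end{lemma}

\begin{proof}
By \eqref{defP}, the coefficient of $\lambda^{1-n}e^{i\lambda\varphi}$ in $P_A(e^{i\lambda\varphi}\sum_{n\ge0}\lambda^{-n}y_n)$ is
\[
y_{n+1}(\ell)\,d\varphi+i\Big(2D_\ell y_n-d_A(y_n(\ell))+(D^\mu y_{n,\mu})\,d\varphi\Big)+P_Ay_{n-1}.
\]
Start with $y_0=c\,\mathbf e$ and require the spatial parts of these coefficients to vanish. The component along $\omega$ determines $y_{n+1}(\ell)$. The components orthogonal to $\omega$ give transport equations along $\ell$ for the remaining components of $y_n$. For $n\ge1$ we solve them with zero data on $t=t_0$. The resulting formal series has the form $e^{i\lambda\varphi}J\,dt$. By \eqref{ward}, $(i\lambda+D_0)J=0$ in $\D$, so all the coefficients of $J$ vanish there. Truncating the series gives the lemma.
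\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_two}]
Fix $z_0=(t_0,x_0)\in\mho$, two elements $b_\pm\in\g$, and a small $\eta>0$. Let $\beta\in C_0^\infty(\R^3;\R)$ be supported in $\{|x-x_0|<\eta\}$, with $\int\beta^2=1$. Let $\zeta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le t_0-\eta$ and to $1$ for $t\ge t_0+\eta$. Solve $D_\ell c_\pm=0$ with $c_\pm=\beta b_\pm$ on $t=t_0$. Let $Y_\pm$ be given by Lemma \ref{lem_wkb} with $c=c_\pm$ and with frequency $\pm\lambda$, where $\lambda>0$.

Let $f_\pm$ be the spatial part of $[P_A,\zeta]Y_\pm$. For small $\eta$ it belongs to $C_0^\infty(\mho)$ and depends on $A$ only through $A|_\mho$. Thus the construction for $B$ gives the same sources. Lemma \ref{lem_linear} with $k=1$ shows that
\[
S_A^+f_\pm=\zeta Y_\pm+O(\lambda^{-1})\quad\text{in }H^1(\D).
\]
We insert this in \eqref{defN}. The phases cancel in the first term there, and $\mathbf e^\mu\p_\mu\varphi=0$. So only the term $[Y^\mu,D_\nu Y_\mu]$ contributes at order $\lambda$, and
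\[
N_A(S_A^+f_+,S_A^+f_-)=-i\lambda\zeta^2[c_+,c_-]\,d\varphi+O(1)\quad\text{in }L^1(\D).
\]

Let $f\in C_0^\infty(\mho)$ be spatial, and put $V=S_A^-f$ and $\theta=\theta_A^\omega[V]$. Then $V_\mu\p^\mu\varphi=-D_\ell\theta$, and $D_\ell[c_+,c_-]=0$. By \eqref{recip} and an integration by parts,
\begin{align*}
\lim_{\lambda\to\infty}\frac1{i\lambda}\int\pair{Q_A(f_+,f_-),f}
&=-\int_\D\zeta^2\pair{[c_+,c_-],D_\ell\theta}\\
&=\int_\D(\zeta^2)'\pair{[c_+,c_-],\theta}.
\end{align*}
There are no boundary terms, since $\zeta c_\pm$ vanish near $\p^-\D$ and $\theta$ vanishes near $\p^+\D$. The last integrand is supported near $z_0$, where $c_\pm$ are the same for $A$ and $B$. Hence $Q_A=Q_B$ implies
\[
\int(\zeta^2)'\pair{[c_+,c_-],\vartheta_f^\omega}=0.
\]
Letting $\eta\to0$ gives $\pair{[b_+,b_-],\vartheta_f^\omega(z_0)}=0$. Since $b_\pm$ are arbitrary and $\vartheta_f^\omega(z_0)\in[\g,\g]$, we conclude that $\vartheta_f^\omega(z_0)=0$.
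\end{proof}

\section{Linear response of a noisy field}\label{sec_noise}

The next lemma says that, at high frequencies in the direction $d\varphi$, the perturbation of the curvature is an infinitesimal rotation of the background curvature by $-\theta$.

\begin{lemma}\label{lem_imprint}
Let $A\in\Y^m$, let $f\in C_0^\infty(\mho_0)$ be spatial, and put $V=S_A^-f$ and $\theta=\theta_A^\omega[V]$. Then for every $\psi\in C_0^\infty(\mho_\omega;\g)$,
\[
\sup_{\lambda>0}\ \lambda\,\Big|\int e^{-i\lambda\varphi}\big\langle\psi,\,D_0^md_AV+[\theta,D_0^mF_A]\big\rangle\,dz\Big|<\infty.
\]
\end{lemma}

\begin{proof}
The Bianchi identity and \eqref{YM} give $D^\mu D_\mu F_{\nu\nu'}=2[F^\mu{}_\nu,F_{\mu\nu'}]$. We apply $D_0^m$ and use
\[
[D^\mu D_\mu,D_0]\phi=D^\mu[F_{\mu0},\phi]+[F_{\mu0},D^\mu\phi].
\]
For $\Psi=D_0^mF\in L^2$ this yields
\begin{equation}\label{wavePsi}
D^\mu D_\mu\Psi=R,
\end{equation}
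where the components of $R$ are linear combinations of commutators of components of $D^\beta F$ and $D^\gamma F$, with $|\beta|+|\gamma|\le m$. The two factors lie in $H^{m-|\beta|}$ and $H^{m-|\gamma|}$. These indices are non-negative and their sum exceeds $2$, so $R\in L^2(\D)$.

By Lemma \ref{lem_linear}, $V$ and $d_AV$ are in $H^m$, and $P_AV=0$ in the set
\[
\Omega=\{|t|+|x|<1,\ x\cdot\omega>r_0\}.
\]
Computing modulo $\varepsilon^2$, the connection $A+\varepsilon V$ thus solves \eqref{YM} in $\Omega$, and both it and its curvature $F+\varepsilon d_AV$ are in $H^m$. The derivation of \eqref{wavePsi} applies to it unchanged. As $V_0=0$, the coefficient of $\varepsilon$ in $\Psi$ is $\dot\Psi=D_0^md_AV\in L^2$. The coefficient of $\varepsilon$ in \eqref{wavePsi} gives
\[
D^\mu D_\mu\dot\Psi+2D^\mu[V_\mu,\Psi]-[D^\mu V_\mu,\Psi]\in L^2(\Omega).
\]
On the other hand $\theta\in C^2(\D)$, and
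\[
D^\mu D_\mu[\theta,\Psi]=2D^\mu[D_\mu\theta,\Psi]-[D^\mu D_\mu\theta,\Psi]+[\theta,R].
\]
Put $\Phi=\dot\Psi+[\theta,\Psi]$ and $Z=d_A\theta-V$. Adding the two formulas, we obtain
\begin{equation}\label{wavePhi}
D^\mu D_\mu\Phi-2D^\mu[Z_\mu,\Psi]\in L^2(\Omega),\qquad Z(\ell)=0.
\end{equation}
Both $\Phi$ and $Z$ vanish near $\p^+\D$.

Let $\chi\in C^2(\D;\g)$ be the solution of $D_\ell\chi=\psi$ that vanishes near $\p^-\D$. Its support meets the supports of $\Phi$ and $Z$ in a compact subset of $\Omega$. We may therefore test \eqref{wavePhi} against $e^{-i\lambda\varphi}\chi$. We have
\begin{align*}
D^\mu(e^{-i\lambda\varphi}\chi)&=e^{-i\lambda\varphi}(i\lambda\ell^\mu\chi+D^\mu\chi),\\
D^\mu D_\mu(e^{-i\lambda\varphi}\chi)&=e^{-i\lambda\varphi}(2i\lambda\psi+D^\mu D_\mu\chi).
\end{align*}
Since $Z(\ell)=0$, the only term that carries a factor $\lambda$ is $2i\lambda\int e^{-i\lambda\varphi}\pair{\psi,\Phi}$. All the other terms are bounded uniformly in $\lambda$, so this one is bounded too.
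\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_noise}]
Let $A$ be noisy in the direction $\omega$, let $f\in C_0^\infty(\mho_0)$ be spatial, and write $\vartheta=\vartheta_f^\omega$. Apply Lemma \ref{lem_imprint} to $A$ and to $B$, and subtract. By \eqref{advanced} the terms containing $d_AV$ cancel. Using the invariance of the inner product, we find that the supremum in \eqref{noisy} is finite for
\[
\kappa=[\psi,\vartheta],\qquad\psi\in C_0^\infty(\mho_\omega;\g).
\]
Hence $X_A^\omega[\psi,\vartheta]=0$ for all such $\psi$.

Suppose that $\vartheta(z_0)\ne0$ at some $z_0\in\mho_\omega$. As $\vartheta(z_0)\in[\g,\g]$, there is $c\in\g$ with $[c,\vartheta(z_0)]\ne0$. Take $\psi=\beta c$, where $\beta\ge0$ is a bump function with $\beta(z_0)>0$. If the support of $\beta$ is small enough, then $X_A^\omega[\psi,\vartheta]$ does not vanish on the ray through $z_0$, a contradiction. So $\vartheta_f^\omega=0$ in $\mho_\omega$ for a dense set of $\omega$, and \eqref{T} follows by continuity.
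\end{proof}

\section{Generic fields are noisy}\label{sec_generic}

\begin{proof}[Proof of Proposition \ref{prop_generic}]
The space $\Y_0^m$ is complete, and $S^2$ has a countable dense subset. By Baire's theorem it is enough to show, for a fixed $\omega$, that the fields which are not noisy in the direction $\omega$ form a meagre subset of $\Y_0^m$.

Exhaust $\mho$ by compact sets $\Gamma_n$. Let $\mathcal K_n$ be the set of $\g$-valued functions that are supported in $\Gamma_n$ and have Lipschitz constant at most $n$. It is compact in the uniform norm. Let $\mathcal B_n$ be the set of $A\in\Y_0^m$ for which there is $\kappa\in\mathcal K_n$ with
\begin{equation}\label{bad}
\|X_A^\omega\kappa\|_{L^\infty}\ge1,\qquad
\Big|\int e^{-i\lambda\varphi}\pair{\kappa,D_0^mF_A}\Big|\le\frac n\lambda\quad\text{for all }\lambda>0.
\end{equation}
After rescaling $\kappa$, we see that a field in $\Y_0^m$ which is not noisy in the direction $\omega$ lies in some $\mathcal B_n$. The map $A\mapsto D_0^mF_A$ is locally Lipschitz from $\Y^m$ to $L^2$, and $X_A^\omega\kappa$ is continuous in $(A,\kappa)$ for the uniform norms. Since $\mathcal K_n$ is compact, $\mathcal B_n$ is closed. Smooth fields are dense in $\Y_0^m$, so it remains to show that a smooth Yang--Mills field $A$ is not an interior point of $\mathcal B_n$.

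If $D_\ell c=0$, then
\[
\int\pair{\kappa,c}\,dz=\int_{|x|\le1}\pair{X_A^\omega\kappa(x),c(0,x)}\,dx.
\]
By compactness there are therefore smooth solutions $c_1,\dots,c_k$ of $D_\ell c=0$ with the property that
\begin{equation}\label{cover}
\kappa\in\mathcal K_n,\ \|X_A^\omega\kappa\|_{L^\infty}\ge1\quad\Longrightarrow\quad\int\pair{\kappa,c_j}\ne0\ \text{ for some }j.
\end{equation}
Let $Y_j$ be given by Lemma \ref{lem_wkb} with $c=c_j$, $t_0=0$ and frequency $j\lambda$, and set
\[
A'_\lambda=A+\lambda^{-m-3/2}\operatorname{Re}\sum_{j=1}^kY_j .
\]
Then $\|A'_\lambda-A\|_{C^{m+1}}=O(\lambda^{-1/2})$. In $C^m(\D)$, the part of $d^*_{A'_\lambda}F_{A'_\lambda}$ that is linear in $A'_\lambda-A$ is $O(\lambda^{-7/2})$, and the rest is $O(\lambda^{-m-2})$. For large $\lambda$, Lemma \ref{lem_correct} gives a smooth Yang--Mills field $A_\lambda$ with
\[
\|A_\lambda-A'_\lambda\|_{H^m}+\|F_{A_\lambda}-F_{A'_\lambda}\|_{H^m}=O(\lambda^{-1}).
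\]
In particular $A_\lambda\to A$ in $\Y_0^m$. The three connections have the same $dt$ component, and in $L^2(\D)$
\[
D_0^mF_{A_\lambda}=D_0^mF_A+\lambda^{-1/2}\operatorname{Re}\sum_{j=1}^k(ij)^{m+1}e^{ij\lambda\varphi}c_j\,d\varphi\wedge\mathbf e+O(\lambda^{-1}).
\]
Pair this with $e^{-ij\lambda\varphi}\kappa$ and integrate by parts once in the oscillating terms. Uniformly in $\kappa\in\mathcal K_n$ we get
\[
\int e^{-ij\lambda\varphi}\pair{\kappa,D_0^mF_{A_\lambda}}
=\frac{(ij)^{m+1}}{2\lambda^{1/2}}\Big(\int\pair{\kappa,c_j}\Big)\,d\varphi\wedge\mathbf e+O(\lambda^{-1}).
\]

Suppose that $A_\lambda\in\mathcal B_n$ for all large $\lambda$, and let $\kappa_\lambda$ be the corresponding functions in \eqref{bad}. Then $\int\pair{\kappa_\lambda,c_j}=O(\lambda^{-1/2})$ for every $j$. A limit point $\kappa\in\mathcal K_n$ of $\kappa_\lambda$ satisfies $\|X_A^\omega\kappa\|_{L^\infty}\ge1$ and $\int\pair{\kappa,c_j}=0$ for every $j$. This contradicts \eqref{cover}.
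\end{proof}

\appendix

\section{Computations in null coordinates}\label{app_comp}

In the coordinates of Section \ref{sec_null} the Minkowski metric is $-4\,du\,dv+r^2d\omega^2$, and its volume density relative to $du\,dv\,d\omega$ is $2r^2$. Raising indices gives
\[
2r^2F^{uv}=\rho,\quad 2r^2F^{uk}=-\alpha_k,\quad 2r^2F^{vk}=-\ua_k,\quad 2r^2F^{12}=2r^{-2}\sigma .
\]
For an arbitrary connection, the components of $J=d_A^*F_A$ are therefore
\begin{gather*}
r^2J_v=\dv\alpha-D_v\rho,\qquad r^2J_u=D_u\rho+\dv\ua,\\
2J_\perp=D_u\alpha+D_v\ua-2r^{-2}{*\nabla}\sigma .
\end{gather*}
The first two formulas give \eqref{constraints}. The Bianchi identity $D_u\alpha-D_v\ua=2r^{-2}\nabla\rho$ turns the third into
\[
J_\perp=D_u\alpha-r^{-2}(\nabla\rho+{*\nabla}\sigma).
\]
For any 1-form $J$, the equation $D^\mu J_\mu=0$ reads
\begin{equation}\label{conservation}
D_u(r^2J_v)+D_v(r^2J_u)=2\dv J_\perp .
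\end{equation}

Now let $A_v=0$ and vary $A$ in the direction $V=y+q\,du$. With $I$ defined by \eqref{eq_q}, the variations of the null components are
\[
\dot\alpha=\p_vy,\qquad\dot\rho=\tfrac12r^2\p_vq=\dv y+2I,\qquad\dot\sigma=\curl y.
\]
Since $\dv\p_vy=\p_v\dv y-[\alpha\cdot y]$, we obtain
\[
r^2(P_AV)_v=\dv\p_vy+[y\cdot\alpha]-\p_v\dot\rho=-2\big(\p_vI+[\alpha\cdot y]\big).
\]
Since $D_u\p_vy=\p_vD_uy-2r^{-2}[\rho,y]$, we also obtain
\begin{align*}
(P_AV)_\perp&=D_u\p_vy+[q,\alpha]-r^{-2}\big(\nabla\dot\rho+{*\nabla}\dot\sigma+[y,\rho]+[*y,\sigma]\big)\\
&=\p_vD_uy+[q,\alpha]-r^{-2}(K_Ay+2\nabla I).
\end{align*}
These two formulas give \eqref{eq_I} and \eqref{eq_y}.

\section{Direct problem}\label{app_direct}

In this appendix $j,k$ are Cartesian spatial indices, except where $k$ is a Sobolev exponent, and $m\ge10$. Let $A$ be a connection with curvature $F$, and let $\varepsilon\in\{0,1\}$. Consider the following system for a spatial 1-form $Y$ and a 2-form $H$:
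\begin{equation}\label{system}
\begin{aligned}
D_0Y_j&=H_{0j},\\
D_0H_{0k}&=D^jH_{jk}+[Y^j,F_{jk}+\varepsilon H_{jk}]+f_k,\\
D_0H_{jk}&=D_jH_{0k}-D_kH_{0j}+[Y_j,F_{0k}+\varepsilon H_{0k}]-[Y_k,F_{0j}+\varepsilon H_{0j}].
\end{aligned}
\end{equation}
Its principal part consists of $\p_t$ and Maxwell's evolution operator. It is thus symmetric hyperbolic, with constant coefficients and with propagation speed at most one. The first and third equations imply
\[
D_0\big(H_{jk}-D_jY_k+D_kY_j-\varepsilon[Y_j,Y_k]\big)=0.
\]
Suppose that the expression in parentheses vanishes initially. For $\varepsilon=0$, the system then says that $H=d_AY$ and $(P_AY)_k=f_k$. For $\varepsilon=1$, it says that $F+H=F_{A+Y}$ and $(d^*_{A+Y}F_{A+Y}-d_A^*F_A)_k=f_k$.

\begin{lemma}\label{lem_linear}
Let $A\in\Y^m$ and $-2\le k\le m$, and let the 1-form $f\in H^k(\D)$ vanish near $\p^-\D$. If $k<0$, assume that $f$ is supported in the interior of $\D$, and measure it in $H^k(\R^{1+3})$. Then there is a unique spatial 1-form $Y=S_A^+f\in H^{-2}(\D)$ that vanishes near $\p^-\D$ and for which $P_AY$ and $f$ have the same spatial part. It is supported in the causal future of $\supp f$, and
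\[
\|Y\|_{H^k(\D)}+\|d_AY\|_{H^k(\D)}\le C\|f\|_{H^k}.
\]
If $f$ vanishes for $|x|>r$, then so does $P_AY$. The same statements, with time reversed, hold for $S_A^-$.
\end{lemma}

\begin{proof}
Extend $A$ and $F$, independently, to elements of $H^m(\R^{1+3})$. Extend $f$ by zero to the cone $\{|x|<1-t\}$, and then boundedly to a compactly supported element of $H^k(\R^{1+3})$. By the Fourier transform, the forward solution operator of the principal part of \eqref{system} has norm at most $1/\tau$ on $e^{\tau t}H^k(\R^{1+3})$, for $\tau>0$. With $\varepsilon=0$, the other terms are multiplications by $H^m$ functions, and they are bounded on this space uniformly in $\tau$. For large $\tau$ a Neumann series gives a solution with the stated estimate and support.

Conversely, if $Y$ solves the problem with $f=0$, then $(Y,d_AY)$, extended by zero, solves \eqref{system} in the cone. The same contraction estimate, applied to restrictions of $e^{\tau t}H^{-3}$ to the cone, shows that $Y=0$. Finally, \eqref{ward} gives $D_0(P_AY)_0=D^jf_j$. Integrating in $t$ proves the claim about the support of $P_AY$.
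\end{proof}

\begin{lemma}\label{lem_correct}
For every $R>0$ there are $\eta_0,C>0$ with the following property. Let $A$ be a smooth connection on $\D$ with $\|A\|_{C^{m+1}}\le R$ and $\eta:=\|d_A^*F_A\|_{C^m}\le\eta_0$. Then there is a smooth spatial 1-form $Y$ such that $A+Y$ is a Yang--Mills field on $\D$ and
\[
\|Y\|_{H^m(\D)}+\|F_{A+Y}-F_A\|_{H^m(\D)}\le C\eta.
\]
\end{lemma}

\begin{proof}
Write $J=d_A^*F_A$. We solve \eqref{system} with $\varepsilon=1$ and $f_k=-J_k$. On the ball $\{t=0,\ |x|\le1\}$ we take all the initial values to be zero except for $H_{03}$, which solves
\[
D_3H_{03}=-J_0,\qquad H_{03}|_{x^3=0}=0.
\]
The initial data and the source are $O(\eta)$ in $C^m$. Extend them, and the coefficients $A$ and $F$, to smooth compactly supported functions with comparable $C^m$ norms.

We use the standard existence theorem for semilinear symmetric hyperbolic systems, see for example \cite{Kato}. As the non-linearity is quadratic and $\eta$ is small, there is a solution for $|t|\le1$ that is $O(\eta)$ in $C([-1,1];H^m(\R^3))$. It is smooth because the data are smooth. Expressing time derivatives by means of the equations shows that it is $O(\eta)$ in $H^m(\D)$.

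In $\D$ we have $F_{A+Y}=F+H$, and the spatial part of $J'=d^*_{A+Y}F_{A+Y}$ vanishes. At $t=0$ we have $J'_0=J_0+D_3H_{03}=0$. The identity $d^*_{A+Y}J'=0$, valid for every connection, now reduces to $D_0J'_0=0$. Hence $J'=0$ in $\D$.
\end{proof}

\end{document}
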